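\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\lo}{\mathrm{L}}
\newcommand{\pish}{\pi^\#}
\newcommand{\tTsM}{T^*M_{(\pi,\phi)}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rv}[1]{\overrightarrow{#1}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}

\title[Twisted Poisson structures and the Poincar\'e lemma]
{Integration of twisted Poisson structures by the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By a theorem of Cattaneo and Xu, integrable twisted Poisson structures correspond
bijectively to source-simply connected non-degenerate twisted symplectic groupoids.
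In this note the theorem is derived from Cartan's formula, the Poincar\'e lemma and
the monodromy principle. The $2$-form is constructed directly on the groupoid, without
path spaces and without prolongations of the Lie algebroid.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The base of a symplectic groupoid is a Poisson manifold \cite{CDW}, and a Poisson
manifold arises in this way as soon as its cotangent Lie algebroid is integrable
\cite{MX}. \v Severa and Weinstein \cite{SW} conjectured that this correspondence
survives twisting by a closed $3$-form, and Cattaneo and Xu \cite{CX} proved it.
We give an elementary proof of their theorem.

Let $\pi$ be a bivector field and $\phi$ a closed $3$-form on a manifold $M$. Put
$\pish\sigma=\pi(\sigma,\bullet)$, $\{f,g\}=\pi(\dd f,\dd g)$ and $X_f=\pish\dd f$.
The pair $(\pi,\phi)$ is a \textsf{twisted Poisson structure} if
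\begin{equation}\label{poisson}
[X_f,X_g]=X_{\{f,g\}}+\pish\bigl(\phi(X_f,X_g,\bullet)\bigr)
\end{equation}
for all functions $f,g$; equivalently, if the cyclic sum of $\{\{f,g\},h\}$ equals
$\phi(X_f,X_g,X_h)$. This is the equation of \cite{SW,CX} relating $[\pi,\pi]$ to
$\wedge^3\pish\phi$, written so that no normalization of the Schouten bracket is
involved. The anchor $\pish$ and the bracket
\begin{equation}\label{bracket}
[\sigma,\tau]=\lo_{\pish\sigma}\tau-\iota_{\pish\tau}\dd\sigma
+\phi(\pish\sigma,\pish\tau,\bullet)
\end{equation}
then make $T^*M$ a Lie algebroid $\tTsM$ \cite{SW}. The structure is called
\textsf{integrable} if $\tTsM$ is the Lie algebroid of a Lie groupoid.

The corresponding global object is a \textsf{non-degenerate twisted symplectic
groupoid}: a Lie groupoid $(G\toto M,\alpha,\beta)$ with a closed $3$-form $\phi$ on
$M$ and a non-degenerate multiplicative $2$-form $\omega$ on $G$ such that
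$\dd\omega=\alpha^*\phi-\beta^*\phi$. It induces a twisted Poisson structure on $M$
(Theorem~\ref{thm-diff}). Isomorphisms of such groupoids are required to cover the
identity of $M$ and to preserve both forms.

\begin{Thm*}[Cattaneo--Xu]
For every manifold $M$, passing to the induced structure on the base is a bijection
from the isomorphism classes of source-simply connected non-degenerate twisted
symplectic groupoids over $M$ onto the integrable twisted Poisson structures on $M$.
\end{Thm*}

The difficulty is to construct $\omega$ on a groupoid integrating $\tTsM$. In
\cite{CX}, and for general multiplicative $2$-forms in \cite{BCWZ}, the groupoid is
presented as a quotient of a Banach manifold of paths \cite{CaFe,CF}, and $\omega$ is
obtained by reduction. Later proofs are finite-dimensional. They integrate a Lie
algebroid morphism $TA\to T^*A$ \cite{BCO}, use a van Est theorem for the Weil algebra
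\cite{AC}, or build a morphism of Manin pairs from an action of the jet groupoid
\cite{LM}. The most direct one known to us is that of Bursztyn and Cabrera \cite{BC}
(see \cite{CMS} for a local version with explicit formulas). There one constructs a Lie
algebroid structure on $TA\oplus TA$, identifies it with the Lie algebroid of
$TG\oplus TG$, verifies that a certain function on it is a cocycle, integrates the
cocycle, and shows that the result is a $2$-form with the required properties.

Our proof needs none of these auxiliary structures. We postpone multiplicativity and
solve, on $G$, the equations that prescribe $\dd\omega$ and the contractions of
$\omega$ with right invariant vector fields. Their compatibility condition is exactly
formula \eqref{bracket}. So the Poincar\'e lemma gives local solutions, and these can
be continued along the simply connected source fibers. The resulting form is
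automatically multiplicative, because its failure to be so is a closed horizontal form
vanishing on a section. A single two-line computation (Lemma~\ref{lem-key}) serves both
directions of the Theorem.

Sect.~\ref{sec-groupoids} passes from the groupoid to the base. Its results are known
\cite{CX,BCWZ}, and we include their proofs. In Sect.~\ref{sec-local} we solve the
equations locally, in Sect.~\ref{sec-global} globally, and in Sect.~\ref{sec-proof} we
prove the Theorem. From Lie theory we use only the following standard facts
\cite[Ch.~6]{MM}: an integrable Lie algebroid has a source-simply connected
integration, and an isomorphism between the Lie algebroids of two source-simply
connected groupoids integrates to an isomorphism of the groupoids. They enter only in
Sect.~\ref{sec-proof}, to provide and to identify the underlying groupoid.

Some of the ideas have precedents. Alcalde Cuesta and Hector \cite{AH} used cohomology
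along the fibers to construct the symplectic form in the case of regular Poisson
manifolds. The principle that a multiplicative form is determined by its differential
and its contractions with invariant vector fields is in \cite{CX,BCWZ}, and our proof
of multiplicativity applies the same reasoning on the space of composable pairs. The
continuation argument is the classical monodromy principle. Finally, \cite{CX} also
constructs a form on the singular leaf space attached to a non-integrable structure.
That supplement is not part of the Theorem, and we do not treat it.

\section{From the groupoid to the base}\label{sec-groupoids}

Let $G\toto M$ be a Lie groupoid, not necessarily Hausdorff, with target $\alpha$,
source $\beta$, unit $\epsilon$ and inversion $i$. The product $\mu(g,h)=gh$ is defined
on $G^{(2)}=\{(g,h):\beta(g)=\alpha(h)\}$. Simply connected spaces are understood to be
connected. The Lie algebroid of $G$ is $A=\epsilon^*\ker\beta_*$, with anchor
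$\rho=\alpha_*|_A$. A section $\xi$ of $A$ extends to a right invariant vector field
$\rv\xi$. These fields span $\ker\beta_*$, and
\[
[\rv\xi,\rv\eta]=\rv{[\xi,\eta]},\qquad \alpha_*\rv\xi=\rho\xi .
\]
Given a closed $3$-form $\phi$ on $M$, we write $\Omega=\alpha^*\phi-\beta^*\phi$.

\begin{Def}
A $2$-form $\omega$ on $G$ is \textsf{multiplicative} if, on $G^{(2)}$,
\begin{equation}\label{mult}
\mu^*\omega=\pr_1^*\omega+\pr_2^*\omega .
\end{equation}
\end{Def}

\begin{Pro}\label{pro-mult}
Let $\omega$ be multiplicative, and define $\lambda\colon A\to T^*M$ by
$\la\lambda\xi,u\ra=\omega(\epsilon_*u,\xi)$. Then:
\begin{enumerate}
\item $\epsilon^*\omega=0$ and $i^*\omega=-\omega$;
\item for all $\xi\in\Gamma(A)$,
\begin{equation}\label{contr}
\iota_{\rv\xi}\,\omega=-\alpha^*(\lambda\xi);
\end{equation}
\item $\omega$ is non-degenerate if and only if $\lambda$ is an isomorphism.
\end{enumerate}
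\end{Pro}

\begin{proof}
(1) Pull back \eqref{mult} by $m\mapsto(\epsilon(m),\epsilon(m))$, and then by
$g\mapsto(g,g^{-1})$.

(2) Let $v\in T_gG$. The vectors $(\epsilon_*\alpha_*v,v)$ and $(\xi,0)$ are tangent to
$G^{(2)}$ at $(\epsilon(\alpha(g)),g)$, and $\mu_*$ sends them to $v$ and $\rv\xi(g)$.
Evaluating \eqref{mult} on them gives $\omega(v,\rv\xi)=\la\lambda\xi,\alpha_*v\ra$.

(3) If $\omega$ is non-degenerate, then $\lambda$ is injective by (2). Since the units
are isotropic, $2\dim M\le\dim G=\dim M+\rank A$, so $\lambda$ is bijective.
Conversely, let $\lambda$ be bijective and $v\in\ker\omega_g$. By (2), $\alpha_*v=0$.
Hence $i_*v\in\ker\beta_*$, say $i_*v=\rv\xi(g^{-1})$. This vector lies in the kernel
of $\omega$ by (1), so $\alpha^*(\lambda\xi)$ vanishes at $g^{-1}$ by (2). As $\alpha$
is a submersion and $\lambda$ is injective, $\rv\xi(g^{-1})=0$, and so $v=0$.
\end{proof}

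The next identity does not require multiplicativity.

\begin{Lem}\label{lem-key}
Let $\lambda\colon A\to T^*M$ be a bundle map, and let $\omega$ be a $2$-form on an
open subset of $G$ satisfying \eqref{contr}. Then, for all $\xi,\eta\in\Gamma(A)$,
\begin{multline}\label{key}
\iota_{\rv\eta}\,\iota_{\rv\xi}\,(\dd\omega-\Omega)\\
=\alpha^*\bigl(\lambda[\xi,\eta]-\lo_{\rho\xi}(\lambda\eta)
+\iota_{\rho\eta}\dd(\lambda\xi)-\phi(\rho\xi,\rho\eta,\bullet)\bigr).
\end{multline}
\end{Lem}

\begin{proof}
Put $X=\rv\xi$ and $Y=\rv\eta$. Cartan's formulas and \eqref{contr} give
\begin{align*}
\iota_Y\iota_X\dd\omega
&=-\iota_{[X,Y]}\omega+\lo_X\iota_Y\omega-\iota_Y\dd\iota_X\omega\\
&=\alpha^*\bigl(\lambda[\xi,\eta]-\lo_{\rho\xi}(\lambda\eta)
+\iota_{\rho\eta}\dd(\lambda\xi)\bigr),
\end{align*}
while $\iota_Y\iota_X\Omega=\alpha^*\bigl(\phi(\rho\xi,\rho\eta,\bullet)\bigr)$ because
$\beta_*X=0$.
\end{proof}

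\begin{Thm}\label{thm-diff}
Let $(G,\omega,\phi)$ be a non-degenerate twisted symplectic groupoid. Then
$\pish=\rho\circ\lambda^{-1}$ defines a twisted Poisson structure $(\pi,\phi)$ on $M$,
and $\lambda\colon A\to\tTsM$ is an isomorphism of Lie algebroids. In particular,
$(\pi,\phi)$ is integrable.
\end{Thm}

\begin{proof}
By Proposition~\ref{pro-mult}, $\lambda$ is invertible. Contracting \eqref{contr} with
$\rv\xi$ gives $\la\lambda\xi,\rho\xi\ra=0$, so $\rho\circ\lambda^{-1}$ is
skew-symmetric and defines a bivector field $\pi$. The left side of \eqref{key}
vanishes, so $\lambda$ carries the bracket of $A$ to \eqref{bracket}. In particular,
\[
[\lambda^{-1}\dd f,\lambda^{-1}\dd g]
=\lambda^{-1}\bigl(\dd\{f,g\}+\phi(X_f,X_g,\bullet)\bigr).
\]
Applying $\rho$, which preserves brackets, yields \eqref{poisson}.
\end{proof}

We call $(\pi,\phi)$ the \textsf{induced structure}. Our $\lambda$ has the opposite
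sign to that of \cite{CX}, but $\pi$ is the same, since it is characterized by
$\omega(\rv\xi,\rv\eta)=\alpha^*\bigl(\pi(\lambda\xi,\lambda\eta)\bigr)$.

\section{Local solutions}\label{sec-local}

Let $p\colon N\to N'$ be a submersion. A vector is \textsf{vertical} if it lies in
$\ker p_*$, and a form is \textsf{horizontal} if its contraction with every vertical
vector is zero. A \textsf{box} is an open subset of $N$ identified with $U\times B$ in
such a way that $p$ becomes the projection $(x,y)\mapsto x$; here $U\subset N'$ is a
coordinate ball and $B$ is an open Euclidean ball centered at $0$. Boxes form a basis
for the topology of $N$.

\begin{Lem}\label{lem-basic}
Suppose that $p$ has connected fibers and a section $s$. Then every closed horizontal
form $\theta$ on $N$ satisfies $\theta=p^*s^*\theta$.
\end{Lem}

\begin{proof}
For vertical $X$ we have $\iota_X\theta=0$ and $\lo_X\theta=0$, so in a box $\theta$
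involves neither $\dd y$ nor $y$. Thus, at each point of $p^{-1}(x)$, $\theta$ is the
pullback of an element of $\wedge T_x^*N'$, and this element is locally constant, hence
constant, along the fiber. At $s(x)$ it equals $(s^*\theta)_x$.
\end{proof}

Now let $(\pi,\phi)$ be a twisted Poisson structure and $G$ a Lie groupoid with Lie
algebroid $\tTsM$. On $G$, the words vertical, horizontal and box refer to $\beta$. By
a \textsf{solution} we mean a $2$-form $\omega$ on an open subset of $G$ such that
\begin{equation}\label{system}
\dd\omega=\Omega,\qquad
\iota_{\rv\sigma}\,\omega=-\alpha^*\sigma\quad\text{for all }\sigma\in\Omega^1(M).
\end{equation}

\begin{Pro}\label{pro-local}
Every box $U\times B\subset G$ carries a solution $\omega$. The solutions on it are
exactly the forms $\omega+\beta^*b$, where $b$ is a closed $2$-form on $U$.
\end{Pro}

\begin{proof}
A tangent vector to the box is uniquely of the form $u+\rv\sigma$, with $u$ tangent to
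the factor $U$ and $\sigma$ a covector on $M$. The $2$-form
\[
\omega_0(u+\rv\sigma,v+\rv\tau)
=\la\tau,\alpha_*u\ra-\la\sigma,\alpha_*v\ra+\pi(\sigma,\tau)
\]
satisfies the second equation in \eqref{system}, because
$\pi(\sigma,\tau)=-\la\sigma,\alpha_*\rv\tau\ra$. Apply Lemma~\ref{lem-key} to
$\omega_0$, with $\lambda=\mathrm{id}$. The right side of \eqref{key} is zero by
\eqref{bracket}. So the closed $3$-form $\Theta=\Omega-\dd\omega_0$ vanishes whenever
two of its arguments are vertical.

The homotopy formula for $h_t(x,y)=(x,ty)$ reads $\Theta=\dd\theta+h_0^*\Theta$, where
\[
\theta(v,w)=\int_0^1\Theta(\partial_th_t,\,h_{t*}v,\,h_{t*}w)\,\dd t .
\]
Since $\partial_th_t$ is vertical and $h_{t*}$ preserves vertical vectors, $\theta$ is
horizontal. Moreover, $h_0^*\Theta$ is the pullback of a closed form on the ball $U$,
so it equals $\beta^*\dd c$ for some $c\in\Omega^2(U)$. Hence
$\omega=\omega_0+\theta+\beta^*c$ is a solution.

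Another form on the box is a solution if and only if its difference with $\omega$ is
closed and horizontal. The last assertion thus follows from Lemma~\ref{lem-basic}.
\end{proof}

\section{Continuation along the source fibers}\label{sec-global}

We keep the notation of the previous section. Since $G$ need not be Hausdorff, we glue
germs of solutions instead of using a partition of unity.

\begin{Pro}\label{pro-global}
If $G$ is source-simply connected, there is a unique solution $\omega$ on all of $G$
with $\epsilon^*\omega=0$.
\end{Pro}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem-basic}, applied to $\beta$ and its section
$\epsilon$.

For existence, let $q\colon S\to G$ be the space of germs of solutions, with its usual
topology: the germs of a solution on an open set $W$ form an open subset of $S$, which
$q$ maps homeomorphically onto $W$. A continuous section of $q$ is the same thing as a
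global solution.

Over each unit $\epsilon(m)$ there is exactly one germ $e(m)\in S$ whose pullback by
$\epsilon$ is zero. Indeed, if $\omega$ is any solution near $\epsilon(m)$, then
$\epsilon^*\omega$ is closed because $\epsilon^*\Omega=0$, and by
Proposition~\ref{pro-local} the germ in question is that of
$\omega-\beta^*\epsilon^*\omega$. This formula also shows that $e\colon M\to S$ is
continuous.

Over each fiber $F_m=\beta^{-1}(m)$ the map $q$ is a covering. To see this, let
$\omega$ be a solution on a box $U\times B$ with $m\in U$. By
Proposition~\ref{pro-local}, applied to smaller boxes, $q^{-1}(\{m\}\times B)$ is the
disjoint union of the sheets defined by the forms $\omega+\beta^*b$, one sheet for each
germ $b$ at $m$ of a closed $2$-form. Let $S_m$ be the connected component of $e(m)$ in
$q^{-1}(F_m)$. Since $F_m$ is simply connected, $q$ maps $S_m$ bijectively onto $F_m$.
Hence it maps $S'=\bigcup_mS_m$ bijectively onto $G$.

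We claim that $S'$ is open. The space $S$ is covered by open copies $U\times B$ of
boxes in $G$. Each slice $\{m\}\times B$ is connected, so $S'$ meets such a copy in a
set of the form $Z\times B$. Therefore, on each slice, either all points are interior
to $S'$ or none is. As $S_m$ is connected, it suffices to show that $e(m)$ is interior
to $S'$. But for a copy $U\times B$ containing $e(m)$, the set $Z$ contains the
neighborhood $e^{-1}(U\times B)$ of $m$. This proves the claim.

So $q|_{S'}\colon S'\to G$ is an open bijection. Its inverse is a continuous section of
$q$ that takes $\epsilon(m)$ to $e(m)$, and this is the required solution.
\end{proof}

\section{Proof of the Theorem}\label{sec-proof}

By Theorem~\ref{thm-diff}, the induced structure is an integrable twisted Poisson
structure, and it clearly depends only on the isomorphism class of the groupoid. We
show that the resulting map is onto and one-to-one.

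\subsection*{Step 1}
Let $(\pi,\phi)$ be integrable. Choose a source-simply connected groupoid $G$ with Lie
algebroid $\tTsM$, and let $\omega$ be the form given by Proposition~\ref{pro-global}.
We must show that
\[
D=\mu^*\omega-\pr_1^*\omega-\pr_2^*\omega\in\Omega^2(G^{(2)})
\]
is zero. The map $\pr_2\colon G^{(2)}\to G$ is a submersion. Its fibers are copies of
source fibers, hence connected, and it has the section
$s(h)=(\epsilon(\alpha(h)),h)$. We use the identities
\[
\alpha\circ\mu=\alpha\circ\pr_1,\qquad
\beta\circ\mu=\beta\circ\pr_2,\qquad
\beta\circ\pr_1=\alpha\circ\pr_2 .
\]
First, they give $\dd D=\mu^*\Omega-\pr_1^*\Omega-\pr_2^*\Omega=0$. Second, the
vertical vectors of $\pr_2$ are the vectors $V=(\rv\sigma(g),0)$, and
$\mu_*V=\rv\sigma(gh)$ by right invariance. So, by \eqref{system},
\[
\iota_VD=-\mu^*\alpha^*\sigma+\pr_1^*\alpha^*\sigma=0 .
\]
Third, $s^*D=\omega-\alpha^*\epsilon^*\omega-\omega=0$. By Lemma~\ref{lem-basic},
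$D=0$.

Thus $\omega$ is multiplicative. Comparing \eqref{contr} with \eqref{system} shows that
its map $\lambda$ is the identity, so $\omega$ is non-degenerate by
Proposition~\ref{pro-mult}\,(3). Hence $(G,\omega,\phi)$ is a non-degenerate twisted
symplectic groupoid, and it induces $(\pi,\phi)$.

\subsection*{Step 2}
Let $(G,\omega,\phi)$ and $(G',\omega',\phi)$ be source-simply connected non-degenerate
twisted symplectic groupoids inducing the same structure $(\pi,\phi)$. Use the
isomorphisms $\lambda$ and $\lambda'$ of Theorem~\ref{thm-diff} to identify both Lie
algebroids with $\tTsM$. The identity of $\tTsM$ integrates to an isomorphism
$\Psi\colon G\to G'$ over $M$, which relates the vector fields $\rv\sigma$ on the two
groupoids. By Proposition~\ref{pro-mult}, both $\omega$ and $\Psi^*\omega'$ are
solutions on $G$ whose pullback by $\epsilon$ is zero. The uniqueness in
Proposition~\ref{pro-global} gives $\Psi^*\omega'=\omega$, and the Theorem is proved.
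\qed

\end{document}
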